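# A short proof of the Antal–Pisztora theorem on transitive graphs of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorski and Procaccia proved that in supercritical percolation on a transitive graph of polynomial growth, the chemical distance between connected vertices is at most linear in their graph distance, up to an exponentially small probability. We prove the full theorem from the same published inputs, using one parity argument and one union bound. The new step is to project every vertex to the nearest vertex with a long open arm. This removes the need for a coarse-grained graph, path surgery and stochastic domination.

## 1. Introduction

All graphs are connected and locally finite. For a graph $G=(V,E)$, write $d$ for the graph distance and $B(v,r)$ for the closed ball. Let $\mathbb P_p$ be Bernoulli bond percolation on $G$, with critical parameter $p_c$. The *chemical distance* $D(x,y)$ is the length of a shortest open path from $x$ to $y$, and is $\infty$ if there is none. We write $x\leftrightarrow y$ when $D(x,y)<\infty$.

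**Theorem 1** (Gorski–Procaccia [GP, Theorem 1]). *Let $G$ be a transitive graph of polynomial growth and let $p_0\in(p_c,1]$. There are $K,C<\infty$ such that for all $p\in[p_0,1]$, all $x,y\in V$ and all real $t\ge d(x,y)$,*

$$
\mathbb P_p\big(D(x,y)\ge Kt,\ x\leftrightarrow y\big)\le e^{-t}
\qquad\text{and}\qquad
\mathbb P_p\big(D(x,y)\ge Kt\ \big|\ x\leftrightarrow y\big)\le Ce^{-t}.
$$

The statement in [GP] has $e^{-ct}$ for some $c>0$. The two forms are equivalent, by changing $K$.

### Previous results

Antal and Pisztora [AP] proved the estimate on $\mathbb Z^d$ by block renormalisation. Gorski and Procaccia simplified the geometric part of that argument and extended it to polynomial growth. To my knowledge, theirs is the only earlier proof of Theorem 1.

Their proof builds a Voronoi coarse-graining of $G$ and controls its degrees and cycle space uniformly in the scale. It then shortens an open path by repeated surgery. Finally, it bounds the bad region using the Liggett–Schonmann–Stacey theorem [LSS] and a second domination by independent clusters.

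Shorter arguments are known when $p$ is close to $1$: see [GP, Theorem 2] and, for site percolation, [AMCL, Proposition 4.2].

### Inputs

We use two published facts about a transitive graph $G$ of polynomial growth with $p_c<1$. Both are also inputs to [GP]. No result proved in [GP] is used.

We identify paths and cycles with their edge sets, and add edge sets modulo $2$.

**Fact A** (short cycles). *There is $\ell<\infty$ such that every cycle of $G$ is a finite sum of cycles of length at most $\ell$.*

This holds because $G$ is quasi-isometric to a Cayley graph of a finitely generated nilpotent group [Tr], and such groups are finitely presented. It is stated and derived in [CMT, proof of Lemma 2.1]. On $\mathbb Z^d$ it says that unit squares generate all cycles.

Let $\partial B$ be the set of edges with exactly one endpoint in $B$. A path or cluster *meets* $\partial B$ if it contains an endpoint of such an edge.

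**Fact B** (local existence and uniqueness; [CMT, Proposition 1.3] with $n=10r$). *Fix $p>p_c$ and $v\in V$. For all large integers $r$, with $\mathbb P_p$-probability at least $1-e^{-\sqrt{10r}}$, both of the following hold:*

1. *Some open path starting in $B(v,r)$ meets $\partial B(v,10r)$.*
2. *At most one cluster of the configuration restricted to $B(v,5r)$ meets both $B(v,2r)$ and $\partial B(v,5r)$.*

Fact B is a substantial theorem, and like [GP] we do not reprove it. It says nothing about the length of a path beyond the volume of the ball containing it. The task, here as in [GP], is to pass from this to linear length with an exponential tail.

For the conditional bound only, we also use Harris's inequality and uniqueness of the infinite cluster on amenable transitive graphs [BK, HJ].

### What is new

The contribution is the proof, which goes through an explicit finite-size inequality (Proposition 2).

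The main obstacle in [AP] and [GP] is that an open path from $x$ to $y$ need not yield a path of good blocks. One must therefore combine two kinds of connection: open paths through bad regions, and chains of good blocks elsewhere.

We make these the same kind. Let $\pi(u)$ be the nearest vertex to $u$ that has a long open arm. Call an edge $uv$, open or closed, *cheap* if $D(\pi(u),\pi(v))$ is at most a fixed constant. Edges of a long open path are cheap, and so are edges near a good vertex. Any short path of cheap edges from $x$ to $y$ then bounds $D(x,y)$ by the triangle inequality, so nothing has to be glued.

Three ingredients are borrowed.

- Splitting a sum of short cycles into two parts is Timár's method [Ti]. It was applied to chemical distances in [GP, Lemma 2.8].
- Defining good vertices on $G$ itself, without rescaling, follows [CMT].
- Projection to the *infinite* cluster is a standard way to define time constants, as in [GP, §3]. Our $\pi$ is a local version of it, put to a different use.

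## 2. A finite-size inequality

In this section $G$ is any graph of bounded degree, and $p\in[0,1]$ is arbitrary. Fix an integer $r\ge1$, and call a cycle *short* if its length is at most $r$.

A vertex $z$ is an **anchor** if an open path joins $z$ to a vertex at distance at least $8r$ from $z$. A vertex $v$ is **good** if

- **(a)** $B(v,r)$ contains an anchor, and
- **(b)** any two anchors in $B(v,2r)$ are joined by an open path inside $B(v,5r)$.

Otherwise $v$ is **bad**. Whether $z$ is an anchor depends only on the edges inside $B(z,8r)$. Hence whether $v$ is good depends only on the edges inside $B(v,10r)$. Put

$$
M=M_r=\max_{v}|B(v,21r)|,\qquad \varepsilon=\varepsilon_r(p)=\sup_v\mathbb P_p(v\text{ is bad}).
$$

**Proposition 2.** *Suppose that every cycle of $G$ is a finite sum of short cycles. Then for all $x,y\in V$ and all positive integers $n\ge d(x,y)$,*

$$
\mathbb P_p\big(2M^2n<D(x,y)<\infty\big)\le (M^4\varepsilon)^n .
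$$

Fix a geodesic $\beta$ of $G$ from $x$ to $y$. Consider the subgraph of $G$ induced by the vertices of $\beta$ together with all bad vertices. Let $W$ be the vertex set of its component containing $\beta$. Thus:

- $W$ is connected in $G$;
- every vertex of $W$ not on $\beta$ is bad;
- every vertex outside $W$ with a neighbour in $W$ is good.

Proposition 2 is immediate from the next two lemmas.

**Lemma 3.** *If $x\leftrightarrow y$, then $D(x,y)\le M|W|$.*

*Proof.* We may assume that $D(x,y)>M$ and that $W$ is finite. Let $\gamma$ be a shortest open path from $x$ to $y$. It has more than $M$ vertices, so it lies in no ball of radius $8r$. Hence every vertex of $\gamma$ is an anchor.

For each $u\in V$, choose an anchor $\pi(u)$ nearest to $u$ in the distance $d$. Call an edge $uv$ of $G$ *cheap* if $D(\pi(u),\pi(v))\le M$. Since $\pi$ fixes the vertices of $\gamma$, every edge of $\gamma$ is cheap.

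Every edge of a short cycle through a good vertex $w$ is also cheap. Indeed, a vertex $u$ of this cycle has $d(u,w)\le r/2$. By (a), $d(u,\pi(u))\le 3r/2$, so $\pi(u)\in B(w,2r)$. By (b), any two such projections are at chemical distance at most $|B(w,5r)|\le M$.

All degrees in $\beta+\gamma$ are even, so it is a sum of cycles. Hence $\beta+\gamma=c_1+\dots+c_k$ with every $c_i$ a short cycle. Let $I$ be the set of $i$ for which all vertices of $c_i$ lie in $W$, and set

$$
P:=\beta+\sum_{i\in I}c_i=\gamma+\sum_{i\notin I}c_i. \tag{1}
$$

Let $e\in P$. By the first expression, both endpoints of $e$ lie in $W$. By the second, $e$ lies on $\gamma$ or on some $c_i$ with $i\notin I$. In the latter case $c_i$ has vertices both inside and outside $W$. It therefore contains a vertex outside $W$ with a neighbour in $W$, and this vertex is good. In both cases $e$ is cheap.

The finite graph $P$ has odd degree exactly at $x$ and $y$, so these two vertices lie in the same component of $P$. A self-avoiding path in $P$ from $x$ to $y$ has fewer than $|W|$ edges, all of them cheap. The triangle inequality gives

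$$
D(x,y)=D(\pi(x),\pi(y))\le M|W|. \qquad\blacksquare
$$

**Lemma 4.** *For every positive integer $n\ge d(x,y)$, we have $\mathbb P_p(|W|>2Mn)\le (M^4\varepsilon)^n$.*

*Proof.* Suppose that $|W|>2Mn$. Put $v_0=x$. For $j=1,\dots,2n$, choose $v_j\in W$ at distance exactly $21r$ from the set $\{v_0,\dots,v_{j-1}\}$. This is possible because $W$ is connected and is not covered by the balls $B(v_i,21r)$, $i<j$, which together contain at most $2Mn$ vertices.

The set $S=\{v_0,\dots,v_{2n}\}$ has $2n+1$ points, at mutual distances at least $21r$. Joining each $v_j$ with $j\ge1$ to an earlier point at distance $21r$ gives a tree on $S$. A tour of this tree starts at $x$, makes $4n$ jumps of length $21r$, and has range $S$. Each jump has at most $M$ possible destinations. So, over all configurations, at most $M^{4n}$ sets $S$ can arise.

Fix one such set $S$. Since $\beta$ has at most $n+1$ vertices, at least $n$ points of $S$ lie off $\beta$. If $S\subseteq W$, all these points are bad. Their balls of radius $10r$ are disjoint, so by independence they are all bad with probability at most $\varepsilon^n$. A union bound over $S$ finishes the proof. $\blacksquare$

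## 3. Proof of Theorem 1

**The event in Fact B makes $v$ good.** The path in item 1 reaches distance at least $9r$ from its starting point, which is therefore an anchor in $B(v,r)$. This gives (a). Any anchor in $B(v,2r)$ has an open path reaching distance at least $6r$ from $v$, so its cluster in $B(v,5r)$ meets $\partial B(v,5r)$. Item 2 then gives (b).

**Choice of scale.** Let $q\in[p_0,1]$. We have just shown that $\varepsilon_r(q)\le e^{-\sqrt{10r}}$ for large $r$. Since $M_r$ grows at most polynomially, there is an integer $r\ge\ell$ such that

$$
M_r^4\,\varepsilon_r(q)<e^{-1}. \tag{2}
$$

By transitivity, $\varepsilon_r$ is the probability of a single event depending on finitely many edges, so it is continuous in the parameter. Thus (2) holds, with the same $r$, on a neighbourhood of $q$. Cover $[p_0,1]$ by finitely many such neighbourhoods. Let $K$ be the largest value of $5M_r^2$ among the corresponding scales $r$.

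**The first bound.** Let $p\in[p_0,1]$ and $t\ge d(x,y)$. The case $x=y$ is trivial, so assume $x\neq y$, which gives $t\ge1$. Take one of the chosen scales $r$ for which (2) holds at $p$. Put $n=\lceil t\rceil\le 2t$, so that $Kt>2M_r^2n$. By Fact A, Proposition 2 applies and gives

$$
\mathbb P_p\big(Kt\le D(x,y)<\infty\big)\le \big(M_r^4\varepsilon_r(p)\big)^n\le e^{-t}.
$$

**The second bound.** Let $\theta>0$ be the $\mathbb P_{p_0}$-probability that a given vertex lies in an infinite cluster. Polynomial growth implies amenability, so the infinite cluster is almost surely unique. By Harris's inequality and monotonicity, $\mathbb P_p(x\leftrightarrow y)\ge\theta^2$ for all $p\ge p_0$. Take $C=\theta^{-2}$. $\blacksquare$

## 4. Remarks

**Comparison with the earlier proof.** The table shows what replaces each step of [GP, §2].

| In [GP] | Here |
|---|---|
| Voronoi coarse-graining and its scale-uniform geometry, using two-sided volume bounds (Propositions 2.1, 2.5) | Not needed |
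| Lifting macroscopic paths, surgery, and induction over excursions (Propositions 2.6, 2.7, Lemma 2.3) | The projection $\pi$ and the triangle inequality |
| The obstacle lemma (Lemma 2.8), applied to each excursion | Identity (1), used once |
| Liggett–Schonmann–Stacey, domination by independent preclusters, and a Chernoff bound (Lemma 2.4, Proposition 2.9) | One union bound |
| Uniformity in $p$, by inspecting the proof in [CMT] (Remark 2.1) | Compactness, from the published statement |

**Finitely presented groups.** Proposition 2 also contains the estimate of [GP, Theorem 2], with no need to rerun the argument. Let $G$ be infinite with degrees at most $\Delta$, and suppose its cycles are generated by those of length at most $r$. An example is an infinite Cayley graph of a finitely presented group whose relators have length at most $r$.

A vertex $v$ is good whenever all edges inside $B(v,10r)$ are open, so $\varepsilon\le \Delta M(1-p)$. Also $M\le(\Delta+1)^{21r}$. Hence $M^4\varepsilon\le e^{-1}$ as soon as

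$$
1-p\le \big(e\,\Delta(\Delta+1)^{105r}\big)^{-1}.
$$

For all such $p$, the first bound of Theorem 1 holds on $G$ with $K=5M^2$.
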